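\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}[Def]{Theorem}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{rem}[Def]{Remark}
\newtheorem{prob}[Def]{Problem}
\numberwithin{equation}{section}
\newcommand{\ol}{\overline}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Higher Cowen inequalities and the symbols\\ of subnormal Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the question of which Toeplitz operators on the Hardy space are subnormal. We show that the condition $|k|\le1$ in Cowen's theorem on hyponormality is the first of an infinite sequence of scalar inequalities, generated by an explicit recursion, which every subnormal symbol satisfies. With this recursion we classify the subnormal Toeplitz operators whose Cowen function $k$ is not algebraic over $\ol{H^\infty}$: for such $k$, subnormality is equivalent to $3$-hyponormality, and also to the analyticity of three explicit functions. The hypothesis on $k$ cannot be dropped. For every $n$ we exhibit a Banach space of symbols in which the subnormal ones have nonempty interior, and an open subset on which subnormality is equivalent to the first $n$ inequalities.
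\end{abstract}

\section{Introduction}

A Toeplitz operator is determined by a function on the circle, and one expects its properties to be visible in that function. For normality \cite{BH} and hyponormality \cite{Co3} they are. Subnormality has been much harder. Halmos \cite{Hal} asked whether a subnormal Toeplitz operator must be normal or analytic. This is true for symbols of bounded type \cite{Ab} and false in general \cite{CoL}, and the problem has since been to find the symbols that occur \cite{CHL}, \cite{ACHLP}.

This paper concerns the symbols that are not of bounded type. If such a symbol is hyponormal, Cowen's theorem attaches to it a unique function $k$ with $|k|\le1$. We show that this inequality is the first output of a recursion, similar in form to the Schur algorithm, and that all later outputs are necessary for subnormality (Theorem \ref{hier}). Our main application is an explicit classification of the subnormal Toeplitz operators for which $k$ lies outside a certain proper subalgebra of $H^\infty$ (Theorem \ref{main}). Inside that subalgebra the behavior is richer. For each $n$ we find an infinite-dimensional family on which the first $n$ inequalities decide subnormality (Theorem \ref{strip}). We do not obtain a complete list for this remaining case.

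We now fix notation. Let $L^2$, $H^2$, $H^\infty$ be the usual spaces on the unit circle $\mathbb T$, and put $H^p_0=zH^p$. Let $P_+$ and $P_-$ be the projections of $L^2$ onto $H^2$ and $H^2_-:=L^2\ominus H^2$. For $\phi\in L^\infty$ and $f\in H^2$ set
$$T_\phi f=P_+(\phi f),\qquad H_\phi f=P_-(\phi f).$$
The same notation is used for matrix symbols. Integrals over $\mathbb T$ are taken with respect to normalized Lebesgue measure $dm$. The functions of {\it bounded type}, that is, the quotients of $H^\infty$ functions, form a field $\cN$. A nonzero element of $\cN$ vanishes only on a null set. We write $\ol\cN$ for the field of complex conjugates. Standard facts on these spaces can be found in \cite{Ga}.

An operator $T$ is {\it $\ell$-hyponormal} if
\begin{equation}\label{BH}
\sum_{i,j=0}^{\ell}\langle T^jf_i,T^if_j\rangle\ge0\qquad\text{for all }f_0,\dots,f_\ell .
\end{equation}
Equivalently, the operator matrix $\bigl([T^{*j},T^i]\bigr)_{i,j=1}^\ell$ is positive. For $\ell=1$ this is hyponormality. By the Bram--Halmos theorem \cite{Br}, $T$ is subnormal if and only if it is $\ell$-hyponormal for every $\ell$.

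\medskip
\noindent{\bf Cowen's theorem} (\cite{Co3}, \cite{NT}). {\it The operator $T_\phi$ is hyponormal if and only if there is $k\in H^\infty$ with $\|k\|_\infty\le1$ and $\phi-k\ol\phi\in H^\infty$.}
\medskip

Section 2 recalls the earlier work and introduces the Cowen function. Section 3 establishes the higher inequalities. Section 4 contains the classification, and Section 5 the families of every order.

\section{Halmos's Problem 5 and the Cowen function}

The basic positive result on Halmos's problem is the following.

\medskip
\noindent{\bf Abrahamse's theorem} (\cite{Ab}). {\it If $\phi$ or $\ol\phi$ is of bounded type and $T_\phi$ is subnormal, then $T_\phi$ is normal or analytic.}
\medskip

Curto, Hwang and Lee \cite{CHL} extended it to matrix symbols under a coprimeness condition. Nakazi and Takahashi \cite{NT} reached the same conclusion when $\phi=b\ol\phi$ for a finite Blaschke product $b$, and matrix versions of their theorem are studied in \cite{ACHLP}. In the other direction, Cowen and Long \cite{CoL} found a subnormal operator $T_{\psi+\alpha\ol\psi}$, where $\psi$ maps the disc conformally onto an ellipse. Cowen \cite{Co1} found further values of the coefficient of $\ol\psi$ that give subnormal operators; see also the survey \cite{Co2}. Curto, S.H. Lee and W.Y. Lee \cite{CLL} showed that a $2$-hyponormal Toeplitz operator need not be subnormal.

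In view of Abrahamse's theorem we may assume that $\phi\notin\cN$. The following facts are then well known.

\medskip
\noindent{\bf Observation.} {\it Let $T_\phi$ be hyponormal and $\phi\notin\cN$. Then there is exactly one $k\in H^\infty$ with $\phi-k\ol\phi\in H^\infty$, and $k\neq0$. Moreover $H_\phi$ has dense range in $H^2_-$.}

\begin{proof}
Existence is Cowen's theorem, and $k\ne 0$ because $\phi\notin H^\infty$. Two different solutions would give $\ol\phi\in\cN$, and hence $\phi\in\cN$. If $\eta\in H^2_-$ is orthogonal to the range of $H_\phi$, then $\phi\ol\eta\in H^2_0$. Since $\ol\eta\in H^2_0$, this forces $\eta=0$.
\end{proof}

We call $k$ the {\it Cowen function} of $\phi$. We say that $k$ is {\it co-algebraic} if it satisfies a nontrivial equation
$$\ol a_0+\ol a_1k+\dots+\ol a_dk^d=0\quad\text{a.e.}\qquad(a_j\in H^\infty).$$
The co-algebraic functions form a subalgebra of $H^\infty$ which contains the rational functions and the inner functions. It contains no entire function other than a polynomial, since the equation would continue to $|z|>1$ and force polynomial growth. So the functions that are not co-algebraic form the complement of a proper linear subspace. In the examples of \cite{CoL} and \cite{Co1} the Cowen function is constant.

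We shall answer two questions. What replaces $|k|\le1$ when hyponormality is strengthened to subnormality? And which subnormal symbols have a Cowen function that is not co-algebraic?

\section{The higher Cowen inequalities}

A {\it triple} $(\lambda,U,V)$ consists of a measurable function $\lambda$ on $\mathbb T$ and two polynomials $U,V$ in a variable $x$ with measurable coefficients. A second triple is an {\it analytic conjugate} of the first if every polynomial relation over $H^\infty$ among $\lambda$ and the coefficients of $U,V$ also holds for the second triple. {\it Co-analytic conjugates} are defined in the same way with $\ol{H^\infty}$. Clearing denominators, we may allow coefficients in $\cN$ or $\ol\cN$, respectively. For example, if $\lambda\notin\cN$ solves a quadratic equation over $H^\infty$, passing to the other root is an analytic conjugation.

\begin{Def}\label{run}
A {\it run} for $\phi\in L^\infty$ starts from
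$$\tau_0=(\phi,\ \ol\phi-x,\ -1).$$
For $m=1,2,\dots$, choose a conjugate $(\lambda_m,U_m,V_m)$ of $\tau_{m-1}$, analytic if $m$ is odd and co-analytic if $m$ is even. Put
$$(\alpha_m,\beta_m)=\begin{cases}(\ol\phi-x,\ \phi-\lambda_m)&(m\text{ odd}),\\ (\phi-\lambda_m,\ \ol\phi-x)&(m\text{ even}),\end{cases}$$
and
\begin{equation}\label{step}
\tau_m=\bigl(\lambda_m,\ (x-\ol\lambda_m)\beta_mU_m,\ -(x-\ol\lambda_m)(U_m+\alpha_mV_m)\bigr).
\end{equation}
The {\it $m$-th Cowen inequality} of the run is
\begin{equation}\label{ineq}
|\alpha_mV_m|\le|U_m+\alpha_mV_m|\qquad\text{at }x=\ol\lambda_m,\ \text{ a.e. on }\mathbb T .
\end{equation}
\end{Def}

To explain the name, suppose that $\phi-k\ol\phi\in H^\infty$, and write the first triple as $(\lambda_1,\psi_1-x,-1)$. Then $\phi-\lambda_1=k(\ol\phi-\psi_1)$, while (\ref{ineq}) reads $|\phi-\lambda_1|\le|\ol\phi-\psi_1|$. Where $\lambda_1\neq\phi$, this is $|k|\le1$.

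The proof that these inequalities are necessary takes three lemmas. Fix $\ell\ge1$ and write $T=T_\phi$. Let $E$ be the Euclidean space of arrays $t=(t_{ij})_{0\le i,j\le\ell}$, and let $E'$ be the space of arrays with $j\le\ell-1$. Define $J:E\to E$ and $B(z):E\to E'$ by
$$(Jt)_{ij}=t_{ji},\qquad (Bt)_{ij}=\phi\,t_{ij}-t_{i,j+1}.$$
The block Toeplitz operator $T_B$ is surjective, since $T_Bt=g$ can be solved recursively in $j$. Its kernel consists of the arrays $(T^jf_i)$. Thus (\ref{BH}) says that
\begin{equation}\label{ker}
\int\langle Jt,t\rangle\ge0\qquad(t\in\ker T_B).
\end{equation}

The first lemma is a duality argument of the kind familiar from Nehari's theorem and from \cite{CS}; compare also \cite{Gu}.

\begin{lem}\label{dual}
If $T$ is $\ell$-hyponormal and $\varepsilon>0$, there is a bounded analytic function $X_\varepsilon(z):E\to E'$ with $J+B^*X_\varepsilon+X_\varepsilon^*B\ge-\varepsilon$ a.e.
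\end{lem}

\begin{proof}
Let $W\ge0$ be an integrable matrix function on $E$ with $\int\tr W=1$. Let $d(W)$ be the distance from $WB^*$ to $H^1_0$ in $L^1$, with the trace norm. We claim that
\begin{equation}\label{stab}
\int\tr(WJ)\ge-c_0\bigl(\sqrt{d(W)}+d(W)\bigr),
\end{equation}
where $c_0$ and the implied constants below depend only on $\phi$ and $\ell$.

Take $d>d(W)$ and write $WB^*=h+r$ with $h\in H^1_0$ and $\int\|r\|\le d$. Put $\rho=\|r\|+d$. An integrable matrix function which is bounded below by a positive constant has an outer factor \cite{WM}. So $W+\rho I=\Gamma\Gamma^*$ with $\Gamma\in H^2$ and $\Gamma^{-1}\in H^\infty$. Then $\|\Gamma^{-1}\|^2\le1/\rho$ and
$$(B\Gamma)^*=\Gamma^{-1}h+\Gamma^{-1}(r+\rho B^*).$$
The last term is $O(\sqrt\rho)$ pointwise, so its $L^2$ norm is $O(\sqrt d)$. Hence $\Gamma^{-1}h\in H^1_0\cap L^2=H^2_0$, and $\|T_B\gamma\|=O(\sqrt d)$ for each column $\gamma$ of $\Gamma$. As $T_B$ is surjective, $\gamma$ lies within $O(\sqrt d)$ of $\ker T_B$. Also $\|\gamma\|^2\le1+O(d)$. By (\ref{ker}),
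$$\int\tr\bigl((W+\rho I)J\bigr)=\sum_\gamma\int\langle J\gamma,\gamma\rangle\ge-O(\sqrt d+d).$$
Since $\int\rho\le2d$, this proves (\ref{stab}).

By the duality $(L^1/H^1_0)^*=H^\infty$, for $R\ge c_0$ we get
$$\max_{X\in H^\infty,\ \|X\|\le R}\int\tr W(J+B^*X+X^*B)=\int\tr(WJ)+2Rd(W)\ge-\frac{c_0^2}{4R}.$$
The integral is affine in $W$ and affine and weak* continuous in $X$, and the ball is weak* compact. By the minimax theorem \cite{Fa}, a single $X$ gives this bound for all $W$. Take $R$ large.
\end{proof}

Choose elements of $\ker T_B$ which form a basis of its linear span over $\cN$, and let $\mathbf t$ be the matrix with these columns. Put $\cV(z)=\operatorname{ran}\mathbf t(z)$. Every $t\in\ker T_B$ satisfies $t(z)\in\cV(z)$ a.e. In the next lemma we pass to the limit through a positive measure, in the spirit of \cite{Sa}.

\begin{lem}\label{exact}
Suppose $T$ is $\ell$-hyponormal.

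(a) There is a matrix $X$ over $\cN$ such that, for a.e. $z$, the form
$$K(u,t)=\langle Ju,t\rangle+\langle Xu,Bt\rangle+\langle Bu,Xt\rangle$$
is positive semidefinite on $\cV(z)$.

(b) The space $\cV(z)$ is the kernel of a matrix over $\cN$, and $B(z)\cV(z)$ is the kernel of a matrix over $\ol\cN$.

(c) $\ker B(z)\subseteq\cV(z)$ for a.e. $z$.
\end{lem}

\begin{proof}
The matrix $\mathbf a=(B\mathbf t)^*$ has entries in $H^2_0$, so $h_\varepsilon=\mathbf aX_\varepsilon\mathbf t\in H^1_0$. The matrix measures
$$\bigl(\mathbf t^*(J+\varepsilon)\mathbf t+h_\varepsilon+h_\varepsilon^*\bigr)\,dm$$
are positive and have bounded mass. Along a sequence $\varepsilon\to0$ they converge weak* to some $\mu\ge0$. Then $h_\varepsilon$ converges in the disc to
$$h(z)=\int\frac{z\ol\xi}{1-z\ol\xi}\,d\nu(\xi),\qquad\nu=\mu-\mathbf t^*J\mathbf t\,dm .$$
This Cauchy transform is of bounded type. As $\nu$ is Hermitian and has total mass zero, $h+h^*$ is its Poisson integral. Fatou's theorem gives
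$$\mathbf t^*J\mathbf t+h+h^*=d\mu/dm\ge0\quad\text{a.e.}$$
Choose matrices $\mathbf t^-,\mathbf a^-$ over the field $\cN$ with $\mathbf t\mathbf t^-\mathbf t=\mathbf t$ and $\mathbf a\mathbf a^-\mathbf a=\mathbf a$. The identity $h_\varepsilon=\mathbf a\mathbf a^-h_\varepsilon\mathbf t^-\mathbf t$ passes to the limit in the disc. Hence $h=\mathbf aX\mathbf t$ with $X=\mathbf a^-h\mathbf t^-$, which proves (a).

For (b), use $I-\mathbf t\mathbf t^-$ and $(I-\mathbf a^-\mathbf a)^*$.

For (c), note that $\ker B(z)$ consists of the arrays $(c_i\phi(z)^j)$. For constants $c_i$, the functions $\ol z^N(c_iT^jz^N)$ take values in $\cV(z)$. They converge in $L^2$ to $(c_i\phi^j)$ as $N\to\infty$, because $\ol z^NP_+z^N\to I$ strongly.
\end{proof}

For $\lambda\in\mathbb C$ and a polynomial $c=\sum c_ix^i$ of degree at most $\ell$, let $[c,\lambda]=(c_i\lambda^j)\in E$. Let $[c,\lambda]'$ be its truncation to $E'$. Writing $J(u,t)=\langle Ju,t\rangle$, we have
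\begin{gather}
B[c,\lambda]=(\phi-\lambda)[c,\lambda]',\qquad J([c,\lambda],t)=\sum_{i,j}c_i\lambda^j\,\ol{t_{ji}},\label{id1}\\
J([c,\lambda],[\tilde c,\lambda])=c(\ol\lambda)\,\ol{\tilde c(\ol\lambda)},\qquad
J([(\ol\phi-x)c,\lambda],t)=\sum_{i,j}c_i\lambda^j\,\ol{(Bt)_{ji}},\label{id2}
\end{gather}
where $\deg c<\ell$ in the last formula.

Assume that $T$ is $\ell$-hyponormal, and let $1\le d\le\ell$. For a.e. $z$ we define two sets of triples $(\lambda,U,V)$ with complex entries. The conditions are imposed for all $t\in\cV(z)$ and all $c$ with $\deg c\le\ell-d$. The set $S_d^+(z)$ is defined by $\deg U\le d$, $\deg V\le d-1$ and
\begin{equation}\label{plus}
[Uc,\lambda]\in\cV(z),\qquad\langle X[Uc,\lambda],Bt\rangle=J([(\ol\phi-x)Vc,\lambda],t).
\end{equation}
The set $S_d^-(z)$ is defined by $\deg U\le d$, $\deg V\le d$ and
\begin{equation}\label{minus}
[Uc,\lambda]'\in B\cV(z),\qquad\langle[Uc,\lambda]',Xt\rangle=J([Vc,\lambda],t).
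\end{equation}
For triples in $S_d^+$ we use $(\alpha,\beta)=(\ol\phi-x,\phi-\lambda)$. For triples in $S_d^-$ we interchange $\alpha$ and $\beta$.

\begin{lem}\label{sets}
(a) The sets $S^+_d$ and $S^-_d$ are each defined by finitely many polynomial equations, linear and homogeneous in $(U,V)$, with coefficients in $\cN$ and $\ol\cN$ respectively.

(b) $\tau_0(z)\in S_1^+(z)$.

(c) Every triple in $S_d^\pm(z)$ satisfies $|\alpha V|\le|U+\alpha V|$ at $x=\ol\lambda$.

(d) The transformation (\ref{step}) maps $S_d^+(z)$ into $S_{d+1}^-(z)$ if $d+1\le\ell$, and maps $S_d^-(z)$ into $S_{d+2}^+(z)$ if $d+2\le\ell$.
\end{lem}

\begin{proof}
(a) It suffices to test monomials $c$ and columns $t$ of $\mathbf t$. By (\ref{id2}), the equation in (\ref{plus}) involves only the entries of $X$ and $\ol{Bt}$, which lie in $\cN$. The equation in (\ref{minus}) involves only those of $\ol X$ and $\ol t$. The membership conditions are covered by Lemma \ref{exact}(b).

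(b) The vector $u=[(\ol\phi-x)c,\phi]$ lies in $\ker B\subseteq\cV(z)$, and $K(u,u)=J(u,u)=0$. By the Cauchy--Schwarz inequality, $K(u,t)=0$ for all $t\in\cV(z)$. This is (\ref{plus}) with $V=-1$.

(c) Put $K_+(u,t)=\langle Xu,Bt\rangle$ and $K_-(u,t)=\langle Bu,Xt\rangle$, so that $K_-(u,u)=\ol{K_+(u,u)}$. Let $u=[Uc,\lambda]$. In both cases $u\in\cV(z)$; for $S_d^-$ this follows from $Bu\in B\cV(z)$ and Lemma \ref{exact}(c). In both cases also
$$K_\pm(u,t)=J([\alpha Vc,\lambda],t).$$
Taking $t=u$ and using (\ref{id2}), we obtain
\begin{equation}\label{diag}
0\le K(u,u)=|c|^2\bigl(|U+\alpha V|^2-|\alpha V|^2\bigr)\Big|_{x=\ol\lambda}.
\end{equation}
Now take $c=1$.

(d) By (\ref{diag}), the vector $u=[(x-\ol\lambda)Uc,\lambda]$ satisfies $K(u,u)=0$. So $K(u,t)=0$ for all $t\in\cV(z)$, that is,
$$K_\mp(u,t)=-J\bigl([(x-\ol\lambda)(U+\alpha V)c,\lambda],t\bigr).$$
For $S_d^+$ we have $Bu=[(x-\ol\lambda)\beta Uc,\lambda]'$, so this is (\ref{minus}) for the new triple. For $S_d^-$, replace $c$ by $(\ol\phi-x)c$ to obtain (\ref{plus}) for the new triple.
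\end{proof}

\begin{thm}\label{hier}
({\bf Higher Cowen inequalities}) Let $\phi\in L^\infty$. If $T_\phi$ is $(2m-1)$-hyponormal, then every run for $\phi$ satisfies its $m$-th Cowen inequality. In particular, if $T_\phi$ is subnormal, then every run satisfies all of its Cowen inequalities.
\end{thm}

\begin{proof}
Take $\ell=2m-1$. By Lemma \ref{sets}(a), an analytic conjugate of a triple with values in $S^+_d$ has values in $S^+_d$. The same holds for co-analytic conjugates and $S^-_d$. By (b), (d) and induction, for $j\le m$ the triple $(\lambda_j,U_j,V_j)$ has values in $S^+_{d_j}$ ($j$ odd) or $S^-_{d_j}$ ($j$ even), where $d_j\le2j-1$. Apply (c).
\end{proof}

\section{Cowen functions that are not co-algebraic}

Throughout this section $T=T_\phi$ is hyponormal, $k$ is as in Cowen's theorem, and $g=\phi-k\ol\phi\in H^\infty$. We begin with two lemmas.

\begin{lem}\label{quad}
Suppose that $\phi\notin\cN$, that $k$ is not constant, and that $T$ is $2$-hyponormal. Then there are $p,q,r\in H^2$ with
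$$\phi^2-p\phi+q=0,\qquad g^2-pg+q=kr .$$
\end{lem}

\begin{proof}
Let $S=T_z$, $a=P_+(\ol z\phi)$, $b=P_+(\ol z\ol\phi)$ and
$$C=[T^*,T]=H_{\ol\phi}^*H_{\ol\phi}-H_\phi^*H_\phi .$$
Direct calculation gives
$$(C-S^*CS)f=\langle f,a\rangle a-\langle f,b\rangle b,\qquad TSf=STf+\langle f,b\rangle1 .$$
The vectors $a$ and $b$ are independent. Indeed, $a=0$ would give $\ol\phi\in H^\infty$ and so $\phi\in\cN$, while $b=\kappa a$ would give $k=\ol\kappa$ by the Observation. Choose $f'$ with $\langle f',a\rangle=1$ and $\langle f',b\rangle=0$. Then
\begin{equation}\label{three}
\langle Tf,a\rangle=\langle CTf,f'\rangle-\langle CTSf,Sf'\rangle+\langle f,b\rangle\langle C1,Sf'\rangle .
\end{equation}
We have $[T^*,T^2]=CT+TC$. So $2$-hyponormality and the Cauchy--Schwarz inequality give $\|CTf\|=O(\|C^{1/2}f\|)$. Each of $\|C^{1/2}f\|$, $\|C^{1/2}Sf\|$ and $|\langle f,b\rangle|$ is at most $\|H_{\ol\phi}f\|$. Hence (\ref{three}) is $O(\|H_{\ol\phi}f\|)$, and there is $h\in H^2$ with
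$$\langle Tf,a\rangle=\langle H_{\ol\phi}f,\ol z\ol h\rangle=\int zh\ol\phi f\qquad(f\in H^2).$$
Since $\ol a=z(\ol\phi-u)$ with $u=P_+\ol\phi$, this means that
$$v:=|\phi|^2-u\phi-h\ol\phi\in H^2 .$$
Multiply by $k$ and use $k\ol\phi=\phi-g$. The assertion follows with $p=g+ku+h$, $q=hg-kv$ and $r=-ug-v$.
\end{proof}

\begin{lem}\label{suff}
Suppose there is $\chi\in H^\infty$ such that, with $\delta=\phi-\ol\chi$, the functions
$$p=\phi+\ol\chi,\qquad q=\phi\ol\chi,\qquad G=k\ol\delta^{\,2}-|\delta|^2$$
belong to $H^\infty$. Then $T$ is subnormal.
\end{lem}

\begin{proof}
We may assume that $\phi\notin H^\infty$. Then $\delta\ne0$ a.e., since $\delta^2=p^2-4q$ is analytic and $\delta\equiv0$ would give $\phi=p/2$. Note that
\begin{equation}\label{G}
k\chi+g-\ol\chi=\delta-k\ol\delta=-G/\ol\delta .
\end{equation}
So $G\equiv0$ would make $\ol\chi$, and hence $\phi$, analytic. Thus $G\neq0$ a.e.

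For $f\in H^2$ put $\eta=H_\phi f$. From $\phi Tf=pTf-qf+\ol\chi\eta$ we get $H_\phi Tf=\ol\chi\eta$. Therefore $f^1=\eta/\delta$ and $f^0=f-f^1$ satisfy
\begin{equation}\label{eig}
(Tf)^0=\phi f^0,\qquad(Tf)^1=\ol\chi f^1 .
\end{equation}
Since $\re G\le0$, the function $m=1/(\varepsilon-G)$ belongs to $H^\infty$ for $\varepsilon>0$. We have $|\varepsilon m|\le1$, and $\varepsilon m\to0$ a.e. as $\varepsilon\to0$. By (\ref{G}),
$$y:=(k\chi+g-p)f+Tf=-Gf/\ol\delta-\eta .$$
As $y\in H^2$, we have $\int my\ol\eta=0$. Expanding $|f|^2-2\re(my\ol\eta)$ in terms of $f^0$ and $f^1$ gives
\begin{equation}\label{eps}
\|f\|^2=\int\Bigl(|f^0|^2+2\re(\varepsilon mf^0\ol{f^1})+c_\varepsilon|f^1|^2\Bigr),
\end{equation}
where
$$c_\varepsilon=2(\varepsilon+|\delta|^2)\re m-1=|m|^2\bigl((\varepsilon+|\delta|^2)^2-|k|^2|\delta|^4\bigr)\ge|\varepsilon m|^2 .$$
The integrand in (\ref{eps}) is therefore at least $|f^0+\varepsilon\ol mf^1|^2$. By Fatou's lemma $f^0\in L^2$, and so $f^1\in L^2$. The integral of the middle term now tends to $0$ by dominated convergence, and
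$$\|f\|^2=\int|f^0|^2+\lim_{\varepsilon\to0}\int c_\varepsilon|f^1|^2 .$$
Polarizing and using (\ref{eig}), we find
$$\sum_{i,j}\langle T^jf_i,T^if_j\rangle=\int\Bigl|\sum_i\ol\phi^{\,i}f_i^0\Bigr|^2+\lim_{\varepsilon\to0}\int c_\varepsilon\Bigl|\sum_i\chi^if_i^1\Bigr|^2\ge0 .$$
The Bram--Halmos theorem completes the proof.
\end{proof}

We can now prove the classification.

\begin{thm}\label{main}
Suppose that $\phi\in L^\infty$ is not of bounded type, that $T_\phi$ is hyponormal, and that the Cowen function $k$ is not co-algebraic. The following are equivalent:
\medskip

(i) $T_\phi$ is subnormal;

(ii) $T_\phi$ is $3$-hyponormal;

(iii) there is $\chi\in H^\infty$ such that the three functions
$$\phi+\ol\chi,\qquad\phi\ol\chi,\qquad k(\ol\phi-\chi)^2-|\ol\phi-\chi|^2$$
belong to $H^\infty$.
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Lemma \ref{suff}. Assume (ii), and use the sets of Section 3 with $\ell=3$. There are three steps.

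\medskip
STEP 1: {\it The first step of the recursion.} Take $p,q,r$ from Lemma \ref{quad}, and put $\phi_1=p-\phi$ and $\delta=\phi-\phi_1$. Since $\phi\notin\cN$, the analytic function $\delta^2=p^2-4q$ is nonzero a.e. For the same reason, every polynomial over $\cN$ that annihilates $\phi$ is divisible by the quadratic, and so annihilates $\phi_1$. As $\ol\phi=(\phi-g)/k$, the triple
$$\bigl(\phi_1,\ (\phi_1-g)/k-x,\ -1\bigr)$$
is an analytic conjugate of $\tau_0$.

For complex $\lambda$ and $\kappa$, consider the triple
$$\theta(\lambda,\kappa)=\Bigl(\lambda,\ (x-\ol\phi_1)\bigl(\lambda-\phi-\kappa(x-\ol\phi)\bigr),\ x-\ol\phi_1\Bigr).$$
Formula (\ref{step}) produces $\theta(\phi_1,k)$, with both polynomials multiplied by $\delta/k$. By Lemma \ref{sets}, $\theta(\phi_1,k)\in S_2^-(z)$ a.e.

By Lemma \ref{sets}(a), the condition $\theta(\lambda,\kappa)\in S_2^-(z)$ is a finite system
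\begin{equation}\label{sys}
\kappa M_\nu(\lambda)+N_\nu(\lambda)=0 .
\end{equation}
Here $M_\nu,N_\nu$ are polynomials with coefficients in $\ol\cN[\phi,\ol\phi,\ol\phi_1]$. These coefficients are algebraic over $\ol\cN$, because $\ol\phi$ and $\ol\phi_1$ are the roots of $x^2-\ol px+\ol q$, and $\phi=(\ol\phi-\ol g)/\ol k$.

For $\theta(\lambda,\kappa)$ we have $U+\alpha V=-\kappa(x-\ol\phi_1)(x-\ol\phi)$. So Lemma \ref{sets}(c) gives, for a.e. $z$,
\begin{equation}\label{big}
|\kappa|\ge1\quad\text{for every solution of (\ref{sys}) with }\lambda\ne\phi(z),\phi_1(z).
\end{equation}

\medskip
STEP 2: {\it The set $Y$ on which $M_\nu(\phi_1)=0$ for all $\nu$ has positive measure.} We use a standard fact. On any set of positive measure, the functions algebraic over the field $\ol\cN$ form an algebra. This algebra contains the reciprocals of its a.e. nonzero members, and the measurable roots of monic polynomials with coefficients in it.

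Suppose that $Y$ is null. Then $\mathbb T$ is covered, up to a null set, by finitely many sets on each of which a fixed $M_\nu(\phi_1)$ does not vanish. On such a set $k=-N_\nu(\phi_1)/M_\nu(\phi_1)$, and the polynomials $\Delta_\mu=M_\mu N_\nu-M_\nu N_\mu$ vanish at $\phi_1$.

Consider first a point $z$ at which every $\Delta_\mu$ is the zero polynomial. Then $(\lambda,-N_\nu(\lambda)/M_\nu(\lambda))$ solves (\ref{sys}) for all $\lambda$ near $\phi_1(z)$. Letting $\lambda\to\phi_1(z)$ in (\ref{big}) gives $|k(z)|\ge1$. Hence $k=1/\ol k$ at such points.

The remaining points fall into finitely many sets, on each of which some $\Delta_\mu$ is a nonzero polynomial of fixed degree. On each such set $\phi_1$, and therefore $k$, is algebraic over $\ol\cN$.

Multiplying the finitely many equations obtained for $k$, we see that $k$ is co-algebraic. This contradiction proves the claim.

\medskip
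STEP 3: {\it The function $\phi_1$ is co-analytic.} For a.e. $z\in Y$ we also have $N_\nu(\phi_1)=0$ for all $\nu$. So $\theta(\phi_1,\kappa)\in S_2^-(z)$ for every $\kappa$. Put $R=(x-\ol\phi_1)(x-\ol\phi)$. The coefficient of $\kappa$ in (\ref{minus}), with $c=1$, gives
$$\langle[R,\phi_1]',Xt\rangle=0\qquad(t\in\cV(z)).$$
Taking $\kappa=0$ and $c=x-\ol\phi$ in (\ref{minus}), we conclude that $J([R,\phi_1],t)=0$.

Apply this to the element of $\ker T_B$ with $t_{0j}=T^jf$ and all other rows zero. By (\ref{id1}),
$$T^2f-pTf+qf=0$$
a.e. on $Y$. The left side is in $H^1$, so it vanishes identically. Therefore
$$H_\phi Tf=\phi Tf-T^2f=\phi_1(\phi f-Tf)=\phi_1H_\phi f .$$
Iterating gives $\|\phi_1^{\,j}H_\phi1\|\le\|\phi\|_\infty^{j+1}$. Since $H_\phi1\neq0$ a.e., the function $\phi_1$ is bounded. Since $H_\phi$ has dense range, $\phi_1H^2_-\subseteq H^2_-$. Thus $\phi_1=\ol\chi$ with $\chi\in H^\infty$, and $\phi+\ol\chi=p$ and $\phi\ol\chi=q$ lie in $H^\infty$.

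Finally, let $G=k\ol\delta^{\,2}-|\delta|^2$. We have $k\chi+g-\phi=-k\ol\delta$ and $k\chi+g-\ol\chi=\delta-k\ol\delta$. Multiplying these,
$$kG=(k\chi+g)^2-p(k\chi+g)+q=k\bigl(k\chi^2+(2g-p)\chi+r\bigr).$$
So $G\in H^2\cap L^\infty=H^\infty$. This proves (iii).
\end{proof}

Remark \ref{last} below shows that there are subnormal operators satisfying the hypotheses of Theorem \ref{main}, and that the hypothesis on $k$ cannot be omitted.

\section{Subnormal Toeplitz operators of every order}

In this section we identify the disc conformally with the strip $|\im\zeta|<1$. The circle becomes the two lines $L_\sigma=\{t+i\sigma:t\in\mathbb R\}$, $\sigma=\pm1$. The elements of $H^\infty$ and $\ol{H^\infty}$ are the functions $G(\zeta)$ and $G(\ol\zeta)$, with $G$ bounded and analytic in the strip.

Fix $n\ge1$ and put $c=2n+1$ and $\Sigma=\{|\im\tau|<4n+1\}$. For $F\in H^\infty(\Sigma)$ write $F^*(\tau)=\ol{F(\ol\tau)}$ and define
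$$\phi(t+i\sigma)=\phi_F(t+i\sigma)=F(t+i\sigma c).$$
We call $F$ {\it separated} if
$$\inf\bigl\{|F(\tau)-F(\tau')|:\ \tau,\tau'\in\Sigma,\ \ \tau-\tau'\in4i\mathbb Z\setminus\{0\}\bigr\}>0 .$$
The separated functions form an open subset of $H^\infty(\Sigma)$, which contains $e^{is\tau}$ for $s>0$. From now on $F$ is separated. Then $\phi\notin\cN$, because $\phi$ agrees with $F(\zeta+2in)$ on $L_+$ and with $F(\zeta-2in)$ on $L_-$.

The sets $D_\sigma=\{\sigma(c-4j):0\le j\le n\}$ partition the odd integers in $[-c,c]$. For $a\in D_\sigma$ we regard $F_a(t)=F(t+ia)$ as a function on $L_\sigma$. Thus $\phi=F_{\sigma c}$ there.

We now write out the recursion for these symbols. Fix a sign $\omega$, and for $0\le j\le n$ put
$$a_j=\omega(c-2j),\qquad r_j=(-1)^j\omega c .$$
Then $a_j$ and $r_j$ lie in the same set $D_\sigma$. Define
$$u_j=F^*(\tau-ia_j-ir_j)-x,\qquad v_j=F(\tau-ia_j+ir_j)-F(\tau),\qquad x_j(\tau)=F^*(\tau-2ia_j).$$
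At $\tau=t+ia_j$ these equal $\ol\phi-x$, $\phi-F_{a_j}$ and $\ol F_{a_j}$, respectively. Let $(\alpha_j,\beta_j)$ be $(u_j,v_j)$ for odd $j$ and $(v_j,u_j)$ for even $j$. Define $Z_l(\tau,x)$ by
\begin{equation}\label{rec}
Z_0=0,\qquad1+\alpha_jZ_j+\beta_jZ_{j+1}=0 .
\end{equation}
For $1\le l\le n$, let $\Sigma_l$ be the strip between $\im\tau=a_{l-1}$ and $\im\tau=a_l$. It has width $2$. The height of its upper edge belongs to $D_+$ if $l$ is odd, and to $D_-$ if $l$ is even.

\begin{lem}\label{bdd}
For $1\le l\le m\le n$, the function $Z_l(\tau,x_m(\tau))$ belongs to $H^\infty(\Sigma_l)$ and depends continuously on $F$ in norm.
\end{lem}

\begin{proof}
For $\tau\in\Sigma_l$, all arguments of $F$ and $F^*$ in $x_m$ and in $u_j,v_j$ $(j<l)$ lie in $\Sigma$. The denominators are the $\beta_j$ with $j<l$. For even $j$, $\beta_j$ is a difference of values of $F^*$ at points differing by $\pm i(4m-2j)$. For odd $j$, it is a difference of values of $F$ at points differing by $\pm2i(c-j)$. Both shifts are nonzero multiples of $4i$, so $|\beta_j|$ is bounded below.
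\end{proof}

Using both signs $\omega$, we define bounded real functions $w_a$, for $a\in D_+\cup D_-$, by $w_{\pm c}=1$ and
\begin{equation}\label{w}
w_{a_m}(t)=1+2\re\,(\alpha_mZ_m)\bigl(\tau,x_m(\tau)\bigr),\qquad\tau=t+ia_m,\quad1\le m\le n .
\end{equation}

\begin{lem}\label{model}
There are linear maps $f\mapsto f_a$ from $H^2$ into $L^2(L_\sigma,dm)$, for $a\in D_\sigma$ and $\sigma=\pm1$, such that
$$(T_\phi f)_a=F_af_a,\qquad\|f\|^2=\sum_a\int w_a|f_a|^2\,dm .$$
\end{lem}

\begin{proof}
Write $T=T_\phi$.

\medskip
STEP 1: {\it The functions $f_a$.} On either line, the $F_a$ with $a\in D_\sigma$ are the $n+1$ analytic functions
$$A_r=F(\zeta+ir),\qquad r=a-\sigma\in\{2n,2n-4,\dots,-2n\}.$$
Those with $a\neq\sigma c$ are the $n$ co-analytic functions
$$C_s=F(\ol\zeta+is),\qquad s=a+\sigma\in\{2n-2,2n-6,\dots,2-2n\}.$$
Write $\prod_r(\lambda-A_r)=\sum p_j\lambda^j$ and $\prod_s(\lambda-C_s)=\sum q_j\lambda^j$. Then $p_j=q_{j-1}-\phi q_j$. As $q_j$ is co-analytic, $T_{p_j}=T_{q_{j-1}}-T_{q_j}T$. The sum $\sum_jT_{p_j}T^j$ therefore telescopes to $0$. This means that $\sum_jp_jT^jf=0$ pointwise, for every $f\in H^2$.

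By separation, the Vandermonde matrix of the $A_r$ is invertible over $H^\infty$. So there are unique $f^{(r)}\in H^2$ with
$$T^jf=\sum_rA_r^jf^{(r)}\qquad(j\ge0).$$
Let $f_a$ be the restriction of $f^{(a-\sigma)}$ to $L_\sigma$. Then $(Tf)_a=F_af_a$, and $f=\sum_{a\in D_\sigma}f_a$ on $L_\sigma$.

Let $\eta^{(s)}$ equal $(\phi-F_b)f_b$ on $L_\sigma$, where $b=s-\sigma$. Then
$$\sum_sC_s^j\eta^{(s)}=\phi T^jf-T^{j+1}f\in H^2_- .$$
The Vandermonde matrix of the $C_s$ is invertible over $\ol{H^\infty}$, so $\eta^{(s)}\in H^2_-$.

\medskip
STEP 2: {\it The multipliers.} Each pair $a,b\in D_\sigma$ with $|a|\ge|b|$ can be written uniquely as
$$a=a_j,\qquad b=2a_m-a_j\qquad(0\le j\le m\le n)$$
for one sign $\omega$, and every such $(\omega,j,m)$ occurs. Here $a=b$ exactly when $j=m$. At $\tau=t+ia$ we have $x_m(\tau)=\ol F_b$.

Consider the values $Z_l(\tau,x_m(\tau))$ at $\tau=t+ia$, for $l=j,j+1$ if $j<m$, and for $l=j$ alone if $j=m$. Call such a value $X_{ab}$ if $l$ is odd, and $\ol{X_{ba}}$ if $l$ is even. This defines $X_{ab}$ for all $a,b\in D_\sigma$. By (\ref{rec}) and (\ref{w}),
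\begin{equation}\label{cert}
1+(\ol\phi-\ol F_b)X_{ab}+(\phi-F_a)\ol{X_{ba}}=\begin{cases}w_a&(a=b),\\0&(a\ne b).\end{cases}
\end{equation}

Each $X_{ab}$ with $b\neq\sigma c$ comes from one edge of one of the functions in Lemma \ref{bdd}. If $l$ is odd, the upper edge belongs to $L_+$. The two edge values then form a function of $\zeta$ in $H^\infty$, equal to $X_{r+\sigma,\,s-\sigma}$ on $L_\sigma$, where $r$ is the height of the middle of $\Sigma_l$ and $s=2a_m-r$. If $l$ is even, the upper edge belongs to $L_-$. The two edge values then form a bounded analytic function of $\ol\zeta$, equal to $\ol{X_{r+\sigma,\,s-\sigma}}$ on $L_\sigma$, where now $s$ is the middle height and $r=2a_m-s$.

So for all $r,s$ as in STEP 1, the function $G_{rs}$ which equals $X_{r+\sigma,\,s-\sigma}$ on $L_\sigma$ belongs to $H^\infty$.

\medskip
STEP 3: {\it The norm identity.} By the previous steps, $\int G_{rs}f^{(r)}\ol{\eta^{(s)}}=0$. Summing over $r$ and $s$ gives
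$$\sum_\sigma\int_{L_\sigma}\sum_{a,b\in D_\sigma}(\ol\phi-\ol F_b)X_{ab}f_a\ol f_b\,dm=0 .$$
Add this identity and its complex conjugate to $\|f\|^2=\sum_\sigma\int_{L_\sigma}\sum_{a,b}f_a\ol f_b\,dm$, and use (\ref{cert}).
\end{proof}

\begin{thm}\label{strip}
Let $n\ge1$ and let $F\in H^\infty(\Sigma)$ be separated. The following are equivalent:
\medskip

(i) $T_{\phi_F}$ is subnormal;

(ii) $T_{\phi_F}$ is $(2n-1)$-hyponormal;

(iii) every run for $\phi_F$ satisfies its first $n$ Cowen inequalities;

(iv) the functions $w_a$ in (\ref{w}) are nonnegative a.e.
\medskip

\noindent Moreover, for each $s>0$ there is a neighborhood of $e^{is\tau}$ in $H^\infty(\Sigma)$ on which $T_{\phi_F}$ is subnormal and is neither normal nor analytic.
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{hier}. If (iv) holds, then by Lemma \ref{model} the map $f\mapsto(\sqrt{w_a}f_a)_a$ is an isometry which intertwines $T_\phi$ with a normal multiplication operator. This gives (i).

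\medskip
STEP 1: {\it (iii) implies (iv).} For each sign $\omega$ and $1\le m\le n$ put
$$U_m=\prod_{j=0}^{m-1}\beta_j\prod_{j=1}^{m-1}(x-x_j(\tau)),\qquad V_m=U_mZ_m,\qquad\Xi_m(\tau)=(F(\tau),U_m,V_m).$$
By (\ref{rec}), $V_m$ is a polynomial in $x$. The entries of $\Xi_m$ are bounded and analytic on $\Sigma_m$.

As $\omega$ takes its two values, the restrictions of $\Xi_m$ to $\im\tau=a_{m-1}$ form a triple on $L_+\cup L_-$. So do the restrictions to $\im\tau=a_m$. For $m=1$ the former triple is $\tau_0$.

The latter triple is a conjugate of the former. Indeed, let $m$ be odd. For fixed $\omega$, the two edge values of $\Xi_m$ are the boundary values on $L_+$ and $L_-$ of one analytic function of $\zeta$. A relation over $H^\infty$ that holds on one line therefore holds on the other. For even $m$ the same argument applies with $\ol\zeta$ and $\ol{H^\infty}$.

Finally, on $\im\tau=a_m$ the transformation (\ref{step}) takes $\Xi_m$ to $\Xi_{m+1}$. We have thus constructed the first $n$ steps of a run. Its $m$-th inequality is
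$$|U_m(\tau,x_m(\tau))|^2\,w_{a_m}\ge0 .$$
The points $\tau-2ia_j$ and $\tau-2ia_m$ differ by $\pm4i(m-j)$. So the first factor is nonzero, by separation and the proof of Lemma \ref{bdd}. Hence $w_{a_m}\ge0$.

\medskip
STEP 2: {\it If $F=e^{is\tau}$, then all $w_a$ are positive constants.} A real translation of $\tau$ multiplies $F$ by a unimodular constant and $F^*$ by its inverse. By (\ref{rec}) it leaves $(\alpha_mZ_m)(\tau,x_m(\tau))$ unchanged. So the $w_a$ are constants, and Lemma \ref{model} gives
\begin{equation}\label{mom}
\|T_\phi^Nf\|^2=\sum_aw_a\|f_a\|^2e^{-2saN}\qquad(N\ge0).
\end{equation}

We compute these moments in a second way, by viewing $T_\phi$ as a weighted shift, as Cowen and Long did for their example \cite{CoL}. Multiplication by the square root of the derivative of the conformal map carries $T_\phi$ to the Toeplitz operator with the same symbol on the Hardy space of the strip with measure $dt$. That space consists of the functions $\int h(\xi)e^{i\xi\zeta}d\xi$, and the squared norm is a constant multiple of $\int|h|^2\cosh2\xi\,d\xi$. Put $E_j(\xi)=\cosh(2\xi+2js)$. Since $\phi=e^{ist}e^{-\sigma sc}$ on $L_\sigma$, Plancherel's theorem shows that
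$$(T_\phi h)(\xi+s)=h(\xi)\,E_{n+1}(\xi)/E_1(\xi).$$
The products telescope, and up to the same constant
$$\|T_\phi^Nh\|^2=\int|h|^2\,\frac{E_N\,(E_{N+1}\cdots E_{N+n})^2}{(E_1\cdots E_n)^2}\,d\xi .$$
The numerator is a product of $2n+1$ hyperbolic cosines. As a function of $N$, it is a combination of the exponentials $e^{-2saN}$, $a\in D_+\cup D_-$, with strictly positive coefficients. These exponentials are linearly independent. Comparison with (\ref{mom}), for $f\neq0$, gives $w_a>0$.

\medskip
STEP 3: {\it Perturbation.} By Lemma \ref{bdd}, all $w_a$ remain strictly positive for $F$ near $e^{is\tau}$. So $T_{\phi_F}$ is subnormal. It is not analytic, since $\phi_F\notin\cN$. If it were normal, then by \cite{BH} the function $\phi-\kappa\ol\phi$ would be constant for some unimodular constant $\kappa$. The first Cowen inequality would then be an equality, contrary to $w_{a_1}>0$.
\end{proof}

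The substitution $\zeta=\frac2\pi\log y-i$ turns the exponential case into an elementary counterexample to Halmos's Problem 5.

\begin{cor}\label{simple}
Let $s>0$ and $n\ge1$. On the Hardy space of the upper half-plane, the Toeplitz operator with symbol
$$\phi(y)=\begin{cases}|y|^{is}&(y>0),\\ e^{-(2n+1)\pi s}\,|y|^{is}&(y<0)\end{cases}$$
is subnormal and is neither normal nor analytic. Operators with different values of $n$ are not unitarily equivalent.
\end{cor}

\begin{proof}
The symbol is a constant multiple of $\phi_F$ with $F(\tau)=e^{i\pi s\tau/2}$. By STEP 2 above, for every $f\ne0$ the sequence $\|T_\phi^Nf\|^2$ is the moment sequence of a measure with exactly $2n+2$ atoms.
\end{proof}

\begin{rem}\label{last}
Let $T_{\phi_F}$ be subnormal. Comparing the two lines, we find that its Cowen function is
$$k(\zeta)=\frac{F(\zeta+2in)-F(\zeta-2in)}{F^*(\zeta-i(2n+2))-F^*(\zeta+i(2n+2))}.$$

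(a) Let $n=1$ and $F(\tau)=e^{i\tau}+\varepsilon\exp\bigl(1/(\tau+6i)\bigr)$ with $\varepsilon>0$ small. Then $T_{\phi_F}$ is subnormal by Theorem \ref{strip}. The function $k$ continues meromorphically across $L_+$ to the strip $1<\im\zeta<3$, apart from an essential singularity at $2i$. On $L_+$, each element of $\ol{H^\infty}$ is the boundary function of a bounded analytic function on that strip. An equation for $k$ over $\ol{H^\infty}$ would therefore hold near $2i$, which is impossible at an essential singularity. So this operator satisfies the hypotheses of Theorem \ref{main}.

(b) Let $n\ge2$. If $\chi$ were as in Theorem \ref{main}(iii), then $\ol\chi$ would be the second root of the quadratic equation of $\phi$ over $\cN$. That root equals $F(\ol\zeta-i\sigma(2n-2))$ on $L_\sigma$, and by separation it is not co-analytic. So the subnormal operators of Theorem \ref{strip} with $n\ge2$ do not satisfy (iii), and the hypothesis on $k$ in Theorem \ref{main} cannot be omitted.
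\end{rem}

For co-algebraic Cowen functions we have proved that the higher inequalities are necessary, but we have proved sufficiency only for the families of this section. They cannot be sufficient on their own. For $\phi=\ol z$ they are vacuous, and in general one must also exclude poles, as Cowen's theorem does by requiring $k\in H^\infty$. We leave the following question open.

\begin{prob}
Suppose that the Cowen function of $\phi$ is co-algebraic and that every run satisfies all of its Cowen inequalities. Which conditions on the poles and growth of the functions in the recursion imply that $T_\phi$ is subnormal?
\end{prob}

\end{document}
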